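\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\im}{im}

\title[Canonical singularities and Kodaira vanishing]{Canonical singularities and Kodaira vanishing in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

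\section{Introduction}

In characteristic $0$ canonical singularities are Cohen-Macaulay \cite{Elk81} and Fano varieties satisfy Kodaira vanishing. The first smooth Fano variety on which that vanishing fails was a sixfold in characteristic $2$, found by Haboush and Lauritzen \cite{HL93} and described geometrically by Lauritzen and Rao \cite{LR97}. Kov\'acs \cite{Kov18} used it to state two theorems over an arbitrary field of characteristic $2$. The first is this:

\begin{enumerate}
\item[(K)] \emph{There is a smooth Fano sixfold $X$ with $\omega_X^{-1}$ very ample on which $\omega_X^{-2}$ violates Kodaira vanishing, that is, $H^i(X,\omega_X^2)\neq0$ for some $i<6$.}
\end{enumerate}

The second, which gives his paper its title, is deduced by taking a cone. We prove it in full, with no Fano variety involved.

\begin{thm}\label{main1}
Over every field $k$ of characteristic $2$ there is a normal $7$-dimensional variety $Z$ such that
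\begin{enumerate}
\item[(a)] $Z$ has exactly one singular point, this point is canonical, and $Z$ has a resolution that is smooth over $k$,
\item[(b)] $\omega_Z\simeq\sO_Z$, and
\item[(c)] $Z$ is not Cohen-Macaulay, so its singularity is neither Gorenstein nor rational.
\end{enumerate}
\end{thm}

The singularity we use is due to Posva \cite[\S3]{Pos25}, who shows that it is canonical and not $S_3$. He blows up a point and studies the singularities of the induced foliation. We start with the same blow-up, but then need only a change of coordinates and one explicit differential form.

One would like to simplify the proof of (K) as well. However, that proof contains an error (see Remark~\ref{error}), and it cannot be repaired without changing the variety.

\begin{thm}\label{main2}
Let $X$ be the sixfold of Lauritzen and Rao in characteristic $2$. Then $H^i(X,\omega_X^2)=0$ for all $i<6$.
\end{thm}

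\textbf{This note falls short of proving (K), and I do not know whether (K) is true.} Besides the non-vanishing, (K) asks for dimension $6$, very ampleness and smoothness. We obtain any two of these three.

\begin{thm}\label{main3}
Over every field of characteristic $2$ there are Fano varieties $X$ of each of the following kinds:
\begin{enumerate}
\item[(i)] $X$ is a smooth sixfold and $H^4(X,\omega_X^2)\ne0$;
\item[(ii)] $X$ is a smooth sevenfold, $\omega_X^{-1}$ is very ample, and $H^6(X,\omega_X^2)\neq0$;
\item[(iii)] $X$ is a sixfold with one singular point, which is canonical, $\omega_X^{-1}$ is a very ample line bundle, and $H^2(X,\omega_X^2)\ne0$.
\end{enumerate}
\end{thm}

Example (i) comes from a variant of the irregular Fano fourfold of Waldron and Witaszek \cite{WW26}. Quotients of this kind were used earlier by Maddock \cite{Mad16}. Example (ii) is one of the homogeneous spaces of \cite{HL93}. It differs from the $\bP^1$-bundles studied by Totaro \cite{Tot19} in that Frobenius is applied twice. In (iii) the non-vanishing is caused by the singular point, so it is no substitute for (K).

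\section{A non-Cohen-Macaulay singularity via a vector field}\label{sing}

Throughout, $k$ has characteristic $2$. If $U$ is a normal variety and $D$ is a $k$-derivation of $k(U)$, then $U/D$ denotes the space $U$ with the sheaf $\sO_U\cap\ker D$. This sheaf contains all squares. Hence $U/D$ is a normal variety, projective if $U$ is, and $\pi:U\to U/D$ is a finite homeomorphism.

Let $n\geq3$ and set
\[
R=k[x_1,\dots,x_n],\qquad D=\sum x_i^2\frac{\partial}{\partial x_i},\qquad Z=Z_n=\bA^n/D .
\]
Let $o\in Z$ be the image of the origin and put $z_i=1/x_i$. Then $D^2=0$ and $Dz_i=1$.

\begin{lem}\label{depth}
$H^2_o(Z,\sO_Z)\neq0$. In particular, $Z$ is not Cohen-Macaulay.
\end{lem}

\begin{proof}
We argue as for quotients by $\mathbb Z/p$, cf.\ \cite{Fog81}. If $Da=0$, then $a=D(z_ia)$. So on $Z\setminus o$ there is an exact sequence
\begin{equation}\label{torsor}
0\longrightarrow\sO\longrightarrow\pi_*\sO\xrightarrow{\ D\ }\sO\longrightarrow0 .
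\end{equation}
The middle term has global sections $R$, and $1\notin D(R)$. Therefore $H^2_o(Z,\sO_Z)\simeq H^1(Z\setminus o,\sO)\ne0$.
\end{proof}

\begin{lem}\label{res}
There is a resolution $\phi:\widetilde Z\to Z$, with $\widetilde Z$ smooth over $k$, which is an isomorphism over $Z\setminus o$.
\end{lem}

\begin{proof}
Let $B$ be the blow-up of $\bA^n$ at the origin. By symmetry it suffices to consider the chart with coordinates $t=x_1$ and $r_i=x_i/x_1$, $i\geq2$. There $Dr_i=tr_i(r_i+1)$. Put
\[
v_1=t,\qquad v_i=\Bigl(\frac{r_i}{r_i+1}\Bigr)^{\pm1}\quad(i\geq2).
\]
Near any point of the chart, $(v_1,\dots,v_n)$ is an open immersion into $\bA^n$ for a suitable choice of signs. We have $Dv_i=tv_i$ for all $i$, so a polynomial in the $v_i$ is killed by $D$ exactly when all its terms have even degree.

Thus $B/D$ is covered by open subsets of the Veronese cone $\Spec k[v_iv_j]$. Its finitely many singular points are vertices of such cones and lie over $o$. Blowing them up gives $\widetilde Z$. It is covered by open subsets of affine spaces with coordinates
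\begin{equation}\label{coords}
c_j=v_j^2,\qquad c_i=v_i/v_j\quad(i\neq j).\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{form}
The rational $n$-form on $Z$
\[
\sigma=(x_1\cdots x_n)^2\,d(z_1^2)\wedge d(z_2+z_1)\wedge\dots\wedge d(z_n+z_1)
\]
generates $\omega_Z$ and is regular on $\widetilde Z$.
\end{lem}

\begin{proof}
Differentials are taken in $k(Z)$, where $z_1^2$ is not a square but $(z_i+z_1)^2$ is. Hence $d(z_i^2)=d(z_1^2)$, and $\sigma$ is unchanged by permuting the variables. Since the kernel of $D$ on $k[z_1,\dots,z_n]$ is $k[z_1^2,z_2+z_1,\dots,z_n+z_1]$, the form $\sigma$ generates $\omega_Z$ where $x_1\cdots x_n\ne0$.

With all signs positive, $z_i+z_1=1/(tv_i)$. So $\sigma=g\lambda$, where
\[
g=t^{n-1}\prod_{i\geq2}r_i(r_i+1),\qquad
\lambda=\dlog(t^2)\wedge\dlog(tv_2)\wedge\dots\wedge\dlog(tv_n).
\]
Near the generic point of $x_2=0$ the functions $t^2,tv_2,\dots,tv_n$ are coordinates on $Z$. In them the coefficient of $\sigma$ is the unit $t^{-2}\prod(r_i+1)^2$. By symmetry $\sigma$ generates $\omega_Z$ in codimension one, hence everywhere.

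The form $\lambda$ is the wedge of the logarithmic differentials of a basis of the group of Laurent monomials of even degree in the $v_i$. It depends neither on the basis nor on the signs. So in the coordinates \eqref{coords},
\[
\sigma=\frac{g}{c_1\cdots c_n}\,dc_1\wedge\dots\wedge dc_n .
\]
The function $g$ is regular and vanishes wherever some $v_i$ does. Hence it vanishes on each hyperplane $c_i=0$, and $\sigma$ is regular.
\end{proof}

\begin{cor}
The variety $Z_7$ has all the properties listed in Theorem~\ref{main1}.
\end{cor}

\begin{proof}
By Lemma~\ref{form}, $\omega_Z$ is trivial and $K_{\widetilde Z}-\phi^*K_Z$ is effective. As $\widetilde Z$ is smooth, $Z$ is canonical. By Lemmas~\ref{depth} and~\ref{res}, $o$ is the only singular point, and it is not Cohen-Macaulay. Finally, rationality would mean $R\phi_*\sO_{\widetilde Z}\simeq\sO_Z$ and $R^i\phi_*\omega_{\widetilde Z}=0$ for $i>0$. By duality the dualizing complex of $Z$ would then sit in a single degree, making $Z$ Cohen-Macaulay.
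\end{proof}

\section{A variant of the construction of Waldron and Witaszek}

In \cite{WW26} a singular complete intersection of type $(2,3)$ over $\overline{\bF}_2$ is divided by a vector field, and smoothness of the quotient is tested along invariant lines. We do the same with a quartic hypersurface defined over $\bF_2$. Everything commutes with field extension, so in the proofs we take $k$ algebraically closed.

Give $\bP^5$ coordinates $x_i,y_i$ with $i\in\mathbb Z/3$. Now let $D$ be the derivation with $Dx_i=x_{i-1}^2$ and $Dy_i=y_{i-1}^2$. It has square zero and maps $\sO_{\bP^5}$ to $\sO_{\bP^5}(1)$. Quotients are formed with its kernel as before. Set
\[
\kappa(x)=D(x_0x_1x_2)=x_0x_1^3+x_1x_2^3+x_2x_0^3,\qquad
f=\kappa(x)+\kappa(y)+x_0^2y_0^2 .
\]
Then $Df=0$. Let $Y\subset\bP^5$ be the quartic $f=0$.

For $a\in\bF_8$ write $e(a)=(a,a^2,a^4)$. These are the solutions of $Dx=x$, and $\kappa(e(a))=1$ for $a\neq0$. The twisted vector field $D$ vanishes where $(Dx,Dy)$ is proportional to $(x,y)$, that is, at the points $(e(a):e(b))$. There $f$ equals $1$ if $ab=0$ and $a^2b^2$ otherwise. So $Y$ lies in the open set $U\subset\bP^5$ where $D$ does not vanish. Let $\pi:U\to V=U/D$ be the quotient.

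Locally on $U$ there is a function $t$ such that $Dt$ generates $\sO_U(1)$. For any function $h$, both $h_1=Dh/Dt$ and $h+h_1t$ are killed by $D$. Hence $1,t$ is a basis of $\pi_*\sO_U$ over $\sO_V$. Thus $\pi$ is flat of degree $2$, and $V$ is smooth. Moreover $\pi_*\sO_U/\sO_V$ is a line bundle, whose pull-back $D$ identifies with $\sO_U(1)$.

The invariant functions $f/x_i^4$ and $f/y_i^4$ define a Cartier divisor $X\subset V$ with $\pi^{-1}(X)=Y$. It is a connected projective fourfold, and restriction gives
\begin{equation}\label{double}
0\longrightarrow\sO_X\longrightarrow\pi_*\sO_Y\longrightarrow\sL\longrightarrow0,
\qquad \pi^*\sL\simeq\sO_Y(1).
\end{equation}

\begin{lem}
$X$ is smooth.
\end{lem}

\begin{proof}
By flatness we need only consider the image of a singular point $P$ of $Y$. The partial derivatives of $\kappa$ are the $2\times2$ minors of the matrix with rows $x$ and $Dx$. So $P$ lies on a line
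\[
\ell=\{(s\,e(a):u\,e(b))\mid (s:u)\in\bP^1\},\qquad a,b\in\bF_8^\times .
\]
On $\ell$ the derivation $D$ restricts to $s^2\partial_s+u^2\partial_u$. Hence functions on $V$ restrict to functions of $(s/u)^2$, and these vanish to even order at $P$. If $X$ were singular at $\pi(P)$, its local equation would lie in the square of the maximal ideal, so it would vanish to order at least $4$ along $\ell$. But $f|_\ell=(s^2+ab\,su+u^2)^2$ has only double zeros.
\end{proof}

\begin{thm}\label{fourfold}
$X$ is a smooth Fano fourfold and $H^2(X,\omega_X^2)\neq0$.
\end{thm}

\begin{proof}
The canonical bundle formula for a flat double cover gives
\[
\sO_Y(-2)\simeq\omega_Y\simeq\pi^*(\omega_X\otimes\sL^{-1}).
\]
So $\pi^*\omega_X\simeq\sO_Y(-1)\simeq\pi^*\sL^{-1}$, and $X$ is Fano. Taking norms yields $\omega_X^2\simeq\sL^{-2}$. As $Y$ is a hypersurface in $\bP^5$, both $H^0(Y,\sO_Y(-1))$ and $H^1(Y,\sO_Y(-2))$ vanish. Twisting \eqref{double} by $\sL^{-1}$ and by $\sL^{-2}$ therefore gives injections
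\[
k=H^0(X,\sO_X)\hookrightarrow H^1(X,\sL^{-1})\hookrightarrow H^2(X,\sL^{-2}).\qedhere
\]
\end{proof}

\begin{cor}
$X\times\bP^2$ is an example for Theorem~\ref{main3}(i).
\end{cor}

\begin{proof}
Apply the K\"unneth formula, using $H^2(\bP^2,\sO(-6))\neq0$.
\end{proof}

\begin{rem}
Since $(-K_X)^4=2$, very ampleness of $\omega_X^{-1}$ would make $X$ an anticanonically embedded quadric, which is impossible. So this example does not give (K).
\end{rem}

\section{Examples with very ample anticanonical bundle}

From now on we work over $\bF_2$; the conclusions persist after field extension. We write $F$ for the Frobenius morphism, and projective bundles parametrize quotients.

Let $G$ be the Grassmannian of rank $2$ quotients of $k^5$, with universal quotient $\sE$. Then $\dim G=6$, $\det\sE=\sO_G(1)$ and $\omega_G\simeq\sO_G(-5)$. Put $\sM=F^*\Sym^2\sE$.

\begin{lem}\label{minusone}
$H^1(G,\sM(-1))\neq0$.
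\end{lem}

\begin{proof}
Squaring embeds $\sM$ in $\Sym^4\sE$, and embeds $F^*\sE$ in $\Sym^2\sE$ with quotient $\sO_G(1)$. If $a,b$ is a local basis of $\sE$, then $\Sym^4\sE/\sM$ has basis $a^2\cdot ab$, $b^2\cdot ab$. So multiplication identifies it with $(F^*\sE)(1)$, and we obtain
\[
0\longrightarrow\sM(-1)\longrightarrow(\Sym^4\sE)(-1)\longrightarrow F^*\sE\longrightarrow0 .
\]
The last term has non-zero sections. The middle term has none, because it is the push-forward of a line bundle on $\bP(\sE)$ that restricts to $\sO(-1)$ on the fibers $\bP^3$ of $\bP(\sE)\to\bP^4$.
\end{proof}

\begin{lem}\label{summand}
$\sO_G(-1)$ is a direct summand of $F_*\sO_G(1)$.
\end{lem}

\begin{proof}
We use the well-known splitting of $G$ by the product of Pl\"ucker coordinates $s=p_{12}p_{23}p_{34}p_{45}p_{15}$, cf.\ \cite{KLS13}. In affine coordinates, the trace map $F_*\omega_G^{-1}\to\sO_G$ sends $\prod z_i^{2m_i+1}$ to $\prod z_i^{m_i}$ and all other monomials to $0$ \cite[\S1.3]{BK05}. On the chart of matrices
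$\left(\begin{smallmatrix}1&0&a_3&a_4&a_5\\0&1&b_3&b_4&b_5\end{smallmatrix}\right)$
we have
\[
s=a_3(a_3b_4+a_4b_3)(a_4b_5+a_5b_4)b_5,
\]
which has trace $1$. Writing $s$ as a cubic times a quadric factors the identity as
\[
\sO_G\to F_*\sO_G(3)\to F_*\sO_G(5)\to\sO_G .
\]
Now tensor with $\sO_G(-1)$.
\end{proof}

\begin{thm}
$X=\bP(F^*F^*\sE)$ is an example for Theorem~\ref{main3}(ii).
\end{thm}

\begin{proof}
The bundle $F^*F^*\sE$ is a quotient of $\sO_G^{5}$ with determinant $\sO_G(4)$. So $X$ is a smooth sevenfold in $G\times\bP^4$, and $\omega_X^{-1}\simeq\sO(1,2)|_X$ is very ample. By the projection formula,
\[
H^1(X,\omega_X^{-1})\simeq H^1\bigl(G,(F^*\sM)(1)\bigr)\simeq H^1\bigl(G,\sM\otimes F_*\sO_G(1)\bigr).
\]
This is non-zero by Lemmas~\ref{minusone} and~\ref{summand}, and it is dual to $H^6(X,\omega_X^2)$.
\end{proof}

For the last example we return to the notation of Section~\ref{sing}, with $n=6$.

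\begin{thm}
$X=(\bP^1)^6/D$ is an example for Theorem~\ref{main3}(iii).
\end{thm}

\begin{proof}
Pass to the algebraic closure. The translations $z_i\mapsto z_i+\gamma_i$ commute with $D$ and fix $o$, and the translates of $Z_6$ cover $X$. So $o$ is the only singular point, it is canonical, and $\omega_X$ is a line bundle.

The complex $(k[x],x^2\partial_x)$ has cohomology $k$, so by the K\"unneth formula the coordinate ring of $Z_6$ is $k+D(R)$. It is therefore generated by the $x_i^2$ and by the images under $D$ of the squarefree monomials. Each of these generators $a$ has degree at most $2$ in every variable.

The form $\sigma/(x_1\cdots x_6)^2$ generates $\omega_X$ on the chart where all $z_i$ are finite, and this chart together with $Z_6$ covers $X$ in codimension one. Hence $\sigma^{-1}$ and all the $a\sigma^{-1}$ are global sections of $\omega_X^{-1}$. The first is non-zero exactly on $Z_6$, and the ratios $a$ embed $Z_6$ in affine space. The same holds for every translate, so $\omega_X^{-1}$ is very ample.

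The sequence \eqref{torsor} is exact on all of $X^\circ=X\setminus o$. The bundle $\pi^*\omega_X^2=\sO(-4,\dots,-4)$ has no $H^0$ or $H^1$ on $(\bP^1)^6$, and removing a point does not change these groups. Twisting \eqref{torsor} by $\omega_X^2$ gives first $H^0(X^\circ,\omega_X^2)=0$ and then $H^1(X^\circ,\omega_X^2)=0$. So $H^2_o(X,\omega_X^2)$, which is non-zero by Lemma~\ref{depth}, injects into $H^2(X,\omega_X^2)$.
\end{proof}

\section{The sixfold of Lauritzen and Rao}

Let $Y\subset\bP^3\times\bP^3$ be the divisor $\sum x_iy_i=0$. Write $\sB$ for $\Omega_{\bP^3}(1)$ on the second factor, and also for its pull-back to $Y$. The $x_i$ define a subbundle $\sO_Y(-1,0)\subset\sB$. Let $\sG$ be the quotient. The sixfold of \cite{LR97,Kov18} is $X=\bP(F^*\sG)$.

\begin{lem}\label{regular}
Let $\sN=F^*\Sym^2\sB$ on $\bP^3$. Then $H^i(\sN(5))=H^{i+1}(\sN(4))=0$ for all $i\geq1$.
\end{lem}

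\begin{proof}
Both $\sB$ and $\bigwedge^2\sB=\Omega^2_{\bP^3}(2)$ are $1$-regular. Tensoring the Koszul resolution
\[
0\to\sO(-3)\to\sO(-2)^4\to\sO(-1)^6\to\sB\to0
\]
with $\sB$ shows that $\sB\otimes\sB$ is $2$-regular. Hence so is $\Sym^2\sB=(\sB\otimes\sB)/\bigwedge^2\sB$. This means that $H^i((\Sym^2\sB)(m))=0$ for $i\geq1$ and $m\geq2-i$. Sorting monomials by the parities of their exponents gives
\[
F_*\sO(5)\simeq\sO(2)^4\oplus\sO(1)^4,\qquad
F_*\sO(4)\simeq\sO(2)\oplus\sO(1)^6\oplus\sO .
\]
The projection formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We have $\det\sG=\sO_Y(1,-1)$ and $\omega_Y=\sO_Y(-3,-3)$. Therefore
\[
H^{6-i}(X,\omega_X^2)^\vee\simeq H^i(X,\omega_X^{-1})\simeq H^i\bigl(Y,(\Sym^2F^*\sG)(1,5)\bigr).
\]
Consider the exact sequences
\begin{gather*}
0\to(F^*\sB)(-1,5)\to(\Sym^2F^*\sB)(1,5)\to(\Sym^2F^*\sG)(1,5)\to0,\\
0\to\sO\boxtimes\sN(4)\to\sO(1)\boxtimes\sN(5)\to(\Sym^2F^*\sB)(1,5)\to0,
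\end{gather*}
the first on $Y$ and the second given by restriction from $\bP^3\times\bP^3$ to $Y$. The sheaf $(F^*\sB)(-1,5)$ has no cohomology, since it is a sum of copies of $\sO(-1)$ on each fiber $\bP^2$ of the second projection. By the second sequence and Lemma~\ref{regular}, $(\Sym^2F^*\sB)(1,5)$ has no higher cohomology. By the first, neither does $(\Sym^2F^*\sG)(1,5)$.
\end{proof}

\begin{rem}\label{error}
The last lemma of \cite[\S4]{Kov18} asserts that $H^1(Y,(\Sym^2F^*\sB)(a,b))\neq0$ for all $a\geq0$ and $b>-3$. For $a=b\gg0$ this contradicts Serre vanishing. The step that fails is the strict inclusion $\im\eta_2\subsetneq\im\eta_1$. These images are the parts of bidegree $(a,b+4)$ of the ideals $J^2$ and $J=(y_0^2,\dots,y_3^2)$. The case needed for (K) is $(a,b)=(1,5)$. There the images are equal, because every monomial of degree $9$ in $y_0,\dots,y_3$ lies in $J^2$. The counterexample of \cite{LR97} concerns a different line bundle and is not affected.
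\end{rem}

\begin{thebibliography}{WW26}

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Elk81]{Elk81} R.~Elkik, \emph{Rationalit\'e des singularit\'es canoniques}, Invent. Math. \textbf{64} (1981), 1--6.

\bibitem[Fog81]{Fog81} J.~Fogarty, \emph{On the depth of local rings of invariants of cyclic groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 448--452.

\bibitem[HL93]{HL93} W.~Haboush and N.~Lauritzen, \emph{Varieties of unseparated flags}, Contemp. Math. \textbf{153} (1993), 35--57.

\bibitem[KLS13]{KLS13} A.~Knutson, T.~Lam and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem[Kov18]{Kov18} S.~J.~Kov\'acs, \emph{Non-Cohen-Macaulay canonical singularities}, Contemp. Math. \textbf{712} (2018). References are to arXiv:1703.02080.

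\bibitem[LR97]{LR97} N.~Lauritzen and A.~P.~Rao, \emph{Elementary counterexamples to Kodaira vanishing in prime characteristic}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 21--25.

\bibitem[Mad16]{Mad16} Z.~Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. \textbf{25} (2016), 401--429.

\bibitem[Pos25]{Pos25} Q.~Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients}, arXiv:2501.01179.

\bibitem[Tot19]{Tot19} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen-Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.

\bibitem[WW26]{WW26} J.~Waldron and J.~Witaszek, \emph{An irregular smooth Fano fourfold in positive characteristic}, arXiv:2609.29924.

\end{thebibliography}
\end{document}
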